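\documentclass[10pt,twoside,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{array}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{\widehat{\Theta}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\arraystretch}{1.5}
\allowdisplaybreaks

\begin{document}

\title{On the Kanade--Russell sum-sides for standard $A_2^{(2)}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the identities of Kanade and Russell for the principal characters of all standard $A_2^{(2)}$-modules. A single calculation yields all ten of their families, and it is the same for every value of the parameter $i$. No Bailey lattice, base shift or tabulated Bailey pair is needed. Beyond elementary $q$-binomial identities, we use only the quintuple product identity, and we use it once.
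\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a standard module for an affine Lie algebra \cite{Kac}. The vectors of $L$ killed by the positive part of the principal Heisenberg subalgebra form its vacuum space $\Omega$. The normalized, principally specialized character $\chi(\Omega)$ is called the principal character of $L$, and it is an infinite product. For $A_1^{(1)}$, these products are the ones in the Rogers--Ramanujan, Gordon--Andrews and Andrews--Bressoud identities, which therefore supply a sum-side for every module.

Our subject is the same question for $A_2^{(2)}$. Sum-sides for some modules of each level were found in \cite{McLSil} and \cite{Sil}; see also \cite{And}. McLaughlin and Sills \cite{McLSil} predicted six families, indexed by the level modulo $6$ and each arising from one Bailey pair. Kanade and Russell \cite{KR} confirmed this by giving explicit sum-sides for all the modules. Their result, \cite[Table 2]{KR}, consists of ten families of identities in two parameters $k$ and $i$. It is Theorem \ref{thm:main} below.

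The proof in \cite{KR} takes five Bailey pairs from \cite{Sla} and \cite{McLSil} and raises their bases by a theorem of Lovejoy \cite{Lov}. It then applies forward and backward Bailey moves, lowering the base along the way by two forms of the Bailey lattice \cite{AAB}. This makes each $\alpha_n$ a difference of two terms, which is followed through three sequences of moves, with subcases according to $i$. Finally, four unilateral series are assembled into a quintuple product, family by family.

We know of no later proof of these identities, although some of the tools have been improved. The Bailey lattice now has a short proof by a lemma of McLaughlin; see \cite{DJK}. Kanade and Lovejoy \cite[\S3]{KL} wrote three of the five pairs, which they quote from the literature, in a common bilateral form suited to the quintuple product identity. They used it to obtain different sum-sides for roughly two thirds of the modules.

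We work with bilateral sums from start to finish, and this shortens the argument in three ways. First, the coefficients remain monomials throughout. Raising and lowering the base are both replaced by the remark that an odd function sums to zero (Lemma \ref{lem:reflect}). Secondly, a forward move, a backward move and a move of the second type act as the powers $1$, $-1$ and $\frac12$ of a diagonal operator. All the sequences of moves, for all $k$ and $i$, are then covered by the one line \eqref{eqn:line}. Thirdly, the five starting identities are proved directly, from Pascal's rule and the $q$-binomial theorem (Lemma \ref{lem:seeds}).

The separate devices are not new. Iteration of bilateral $q$-binomial sums goes back to Paule \cite{Pau}. The cancellation in Lemma \ref{lem:reflect} is the one by which Andrews, Schilling and Warnaar \cite[\S3]{ASW} avoided the lattice for the Gordon--Andrews identities, and their argument is the closest precedent for ours. Half-steps of the Bailey chain occur in \cite{BIS}, our coefficients for $d=1$ are those of \cite{KL}, and the use of backward moves to reach $i>k$ is the idea of \cite{KR}. Our contribution is to combine them into one short proof of the whole theorem.

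We write $(a_1,\dots,a_r;q)_n=\prod_{0\leq j<n}(1-a_1q^j)\cdots(1-a_rq^j)$ and $(a)_n=(a;q)_n$. We put $1/(q)_n=0$ for $n<0$, and $\qbin{N}{h}=(q)_N/((q)_h(q)_{N-h})$. All series are formal Laurent series in $q^{1/6}$, and limits are $q$-adic. A sum with no stated range runs over $\ZZ$.

\section{Chu, Vandermonde and Bailey}

We need the $q$-Chu--Vandermonde sum \cite[(II.7)]{GR} in the form
\begin{equation}
\sum_{h=0}^N\qbin{N}{h}q^{\binom h2}\frac{(x-y)(xq-y)\cdots(xq^{h-1}-y)}{(x)_h}=\frac{(y)_N}{(x)_N}.
\label{eqn:chu}
\end{equation}
It follows by induction, since by the rule $\qbin{N+1}{h}=q^h\qbin{N}{h}+\qbin{N}{h-1}$ the left-hand side $f_N(x,y)$ satisfies $f_{N+1}(x,y)=\frac{1-y}{1-x}f_N(xq,yq)$. The case $x=0$ is the $q$-binomial theorem.

For $e\in\{0,1,2\}$, define operators on sequences $f=(f_n)_{n\geq0}$ by
\begin{equation}
(F_ef)_n=\sum_{j=0}^n\frac{q^{j(j+e)}}{(q)_{n-j}}f_j,\qquad
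(Gf)_n=\frac1{(-q)_n}\sum_{j=0}^n\frac{(-q)_j\,q^{j(j+1)/2}}{(q)_{n-j}}f_j.
\label{eqn:FG}
\end{equation}
Euler's expansions $1/(x)_\infty=\sum_{n\geq0}x^n/(q)_n$ and $(x)_\infty=\sum_{n\geq0}(-x)^nq^{\binom n2}/(q)_n$ show that
\begin{equation}
(F_e^{-1}f)_n=q^{-n(n+e)}\sum_{j=0}^n(-1)^{n-j}\frac{q^{\binom{n-j}2}}{(q)_{n-j}}f_j.
\label{eqn:Finv}
\end{equation}
For $t\in\ZZ$, let $K_{e,t}$ be the sequence
\begin{equation}
K_{e,t}(n)=\frac1{(q)_{n-t}(q)_{n+t+e}}\qquad(n\geq0).
\end{equation}
It is unchanged by the reflection $t\mapsto-t-e$. The next statement is the only part of Bailey's lemma that we require.

\begin{lem}(Eigenvectors)\label{lem:eigen}
For $(e,t)\neq(2,-1)$, we have
\begin{equation}
F_eK_{e,t}=q^{t(t+e)}K_{e,t},\qquad GK_{1,t}=q^{t(t+1)/2}K_{1,t}.
\end{equation}
\end{lem}
\begin{proof}
By the reflection we may assume $t\geq0$. Both sides vanish at indices $n<t$. For $n\geq t$, put $N=n-t$, $j=t+h$ and $x=q^{2t+e+1}$, with $e=1$ in the case of $G$. Then
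\begin{align*}
(F_eK_{e,t})_n&=\frac{q^{t(t+e)}}{(q)_N(q)_{2t+e}}\sum_{h=0}^N\qbin Nh q^{\binom h2}\frac{x^hq^{\binom h2}}{(x)_h},\\
(GK_{1,t})_n&=\frac{q^{t(t+1)/2}}{(q)_N(q)_{2t+1}(-q^{t+1})_N}\sum_{h=0}^N\qbin Nh q^{\binom h2}\frac{q^{(t+1)h}(-q^{t+1})_h}{(x)_h}.
\end{align*}
Apply \eqref{eqn:chu} with $y=0$ and $y=-q^{t+1}$ respectively, and use $(q)_{2t+e}(x)_N=(q)_{n+t+e}$.
\end{proof}

\section{Producing identities}\label{sec:ids}

\subsection{The reflection}
Let $\eps(m)=0,1,1,0,-1,-1$ according as $m\equiv0,1,2,3,4,5\pmod 6$. Thus $\eps(m)=\sin(\pi m/3)/\sin(\pi/3)$, and
\begin{equation}
\eps(-m)=-\eps(m),\qquad \eps(3-m)=\eps(m).
\label{eqn:eps}
\end{equation}
Fix $d\in\{1,2\}$; the base in \cite{KR} is $a=q^d$. For $P\in\ZZ$ and $\sigma\in\frac12\ZZ$, define the sequences
\begin{align}
\Theta(P,\sigma)&=\sum_t\eps(2t+d)\,q^{Pt(t+d)/6-\sigma t}\,K_{d-1,t},\\
\Th(P)&=\sum_t\eps(2t+d)\,q^{Pt(t+d)/6-t}\,K_{d,t}.
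\end{align}
At each index $n$ these sums are finite, whatever the sign of $P$. Our operators are lower triangular, so they may be applied term by term. The sequence $K_{2,-1}$ excluded from Lemma \ref{lem:eigen} never occurs, because $\eps(0)=0$.

\begin{lem}(Reflection)\label{lem:reflect}
For every $P$, we have $\Th(P)=\Theta(P,1)$.
\end{lem}
\begin{proof}
Since $K_{d-1,t}(n)=(1-q^{n+t+d})K_{d,t}(n)$, the difference of the two sides at index $n$ is
\[
q^{n+d}\sum_t\eps(2t+d)\,q^{Pt(t+d)/6}K_{d,t}(n).
\]
The summand changes sign under $t\mapsto-t-d$, so the sum is zero.
\end{proof}

\subsection{All sequences of moves at once}
For $k\geq1$ and $i\geq0$, we consider the operators $W=UV$ of the following three types.
\begin{center}
\begin{tabular}{|c||c||c|c||c|c||c|}
\hline
Type & $d$ & $U$ & $V$ & $u$ & $v$ & cf.\ \cite{KR}\\
\hline\hline
I & $1,2$ & $F_{d-1}^{\,i}$ & $F_d^{\,k-i}$ & $i$ & $k-i$ & \S3.2\\
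II & $2$ & $GF_1^{\,i-1}$ & $F_2^{\,k-i}$ & $i-\frac12$ & $k-i$ & \S3.3\\
III & $1$ & $F_0^{\,i}$ & $F_1^{\,k-i-1}G$ & $i$ & $k-i-\frac12$ & \S3.4\\
\hline
\end{tabular}
\end{center}

\begin{lem}\label{lem:line}
For each type and every $c\in\ZZ$, we have $W\,\Theta(c,1)=\Theta(c+6u+6v,\,u+1)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:eigen}, $V$ multiplies $K_{d,t}$ by $q^{vt(t+d)}$ and $U$ multiplies $K_{d-1,t}$ by $q^{ut(t+d)-ut}$, regardless of the signs of $u$ and $v$. Using Lemma \ref{lem:reflect} twice, we get
\begin{equation}
UV\,\Theta(c,1)=UV\,\Th(c)=U\,\Th(c+6v)=U\,\Theta(c+6v,1)=\Theta(c+6u+6v,\,u+1),
\label{eqn:line}
\end{equation}
as claimed.
\end{proof}

\subsection{The sum-sides}\label{sec:sums}
We now write out the multisum $S$ which \cite{KR} attaches to each type and to a sequence $\beta$. The sum over $j_1$ is always performed last.

\smallskip
\noindent\underline{Type I}. If $i\leq k$, then
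\begin{equation}
S=\sum_{j_1\geq\cdots\geq j_k\geq0}
\frac{q^{\sum_{h=1}^kj_h(j_h+d)-(j_1+\cdots+j_i)}}{(q)_{j_1-j_2}\cdots(q)_{j_{k-1}-j_k}}\,\beta_{j_k}.
\label{eqn:S1}
\end{equation}
If $i>k$, then with $p=2i-k$,
\begin{equation}
S=\sum_{j_1\geq\cdots\geq j_p\geq0}(-1)^{j_i+j_p}\,
\frac{q^{\sum_{h=1}^ij_h(j_h+d-1)+\sum_{h=i}^{p-1}\left(\binom{j_h-j_{h+1}}2-j_h(j_h+d)\right)}}{(q)_{j_1-j_2}\cdots(q)_{j_{p-1}-j_p}}\,\beta_{j_p}.
\label{eqn:S2}
\end{equation}

\noindent\underline{Type II}. Take $d=2$ in \eqref{eqn:S1} or \eqref{eqn:S2}, and multiply the summand by $(-q)_{j_1}q^{-j_1(j_1+1)/2}/(-q)_\infty$.

\smallskip
\noindent\underline{Type III}. Take the type I sum with $d=1$, with $k-1$ in place of $k$, and with $G\beta$ in place of $\beta$. For $(k,i)=(1,0)$, take instead $S=\sum_{j_1\geq0}(-q)_{j_1}q^{j_1(j_1+1)/2}\beta_{j_1}/(-q)_\infty$.

\begin{lem}\label{lem:limit}
If $(W\beta)_n$ has a limit as $n\to\infty$, then $S$ converges and $S=(q)_\infty\lim_n(W\beta)_n$.
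\end{lem}
\begin{proof}
Let $S_j$ be the finite part of $S$ with $j_1=j$, and put $g_n=\sum_{j=0}^nS_j/(q)_{n-j}$. Expanding $W$ by \eqref{eqn:FG} and \eqref{eqn:Finv} gives $(W\beta)_n=g_n$, or $(W\beta)_n=g_n(-q)_\infty/(-q)_n$ if the leftmost factor of $W$ is $G$. (For type II, note that $W$ is $GF_1^{-1}$ times the type I operator, and that $F_1^{-1}$ sends any sequence $\sum_{j=0}^nA_j/(q)_{n-j}$ to $q^{-n(n+1)}A_n$.) So $g_n$ and $(W\beta)_n$ have the same limit. With $g_{-1}=0$,
\[
\sum_{j\geq0}S_jx^j=(x)_\infty\sum_{n\geq0}g_nx^n=(xq)_\infty\sum_{n\geq0}(g_n-g_{n-1})x^n.
\]
In both factors on the right the coefficient of $x^n$ tends to $0$, so we may set $x=1$.
\end{proof}

\section{A collection of seeds}

We shall apply $W$ to the five sequences $\beta_n=b_n/(q)_{2n+d-1}$ of Table \ref{table:seeds}, numbered as in \cite[Table 1]{KR}.

\begin{table}[ht]
\caption{Seeds}\label{table:seeds}
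\begin{tabular}{|c||c|c||c||c|}
\hline
\# & $c$ & $d$ & $b_n$ & cf.\\
\hline\hline
1 & $4$ & $1$ & $1$ & A1, \cite{Sla}\\
2 & $4$ & $2$ & $1$ & A2, \cite{Sla}\\
\hline
3 & $2$ & $1$ & $q^{n^2-n}$ & A7, \cite{Sla}\\
4 & $2$ & $2$ & $q^{n^2}$ & A6, \cite{Sla}\\
\hline
5 & $3$ & $1$ & $(-1;q^3)_n/(-1;q)_n$ & P1, \cite{McLSil}\\
\hline
\end{tabular}
\end{table}

\begin{lem}\label{lem:seeds}
Each seed satisfies $\beta=\Theta(c,1)$. That is, for all $n\geq0$,
\begin{equation}
\sum_t\eps(2t+d)\,q^{ct(t+d)/6-t}\qbin{2n+d-1}{n-t}=b_n.
\label{eqn:seed}
\end{equation}
\end{lem}

The case $c=4$ is Schur's finite pentagonal number theorem \cite{Sch}, and the passage from it to $c=2$ is the duality $q\mapsto q^{-1}$ of \cite{And}.

\begin{proof}
\underline{If $c=4$}: Put $w(m)=\eps(m)q^{(m-1)(m-2)/6}$. By \eqref{eqn:eps}, $w(3-m)=w(m)$ and $w(-m)=-q^mw(m)$. The left-hand side of \eqref{eqn:seed} is $R_{2n+d-1}$, where $R_M=\sum_rw(M+1-2r)\qbin Mr$. The rule $\qbin{M+1}r=\qbin Mr+q^{M+1-r}\qbin M{r-1}$ gives
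\[
R_{M+1}=\sum_rw(M+2-2r)\qbin Mr+\sum_rq^{M-r}w(M-2r)\qbin Mr.
\]
Under $r\mapsto M-r$, the first sum becomes $R_M$ and the second changes sign. Hence $R_{M+1}=R_M$, and $R_0=w(1)=1$.

\smallskip
\noindent\underline{If $c=2$}: By Lemma \ref{lem:reflect}, \eqref{eqn:seed} is equivalent to $T_c(q)=(1-q^{2n+d})b_n$, where
\[
T_c(q)=\sum_t\eps(2t+d)\,q^{ct(t+d)/6-t}\qbin{2n+d}{n-t}.
\]
Replacing $q$ by $q^{-1}$ multiplies the $q$-binomial coefficient by $q^{t(t+d)-n(n+d)}$. Following this by $t\mapsto-t-d$, we find $T_4(q^{-1})=-q^{-d-n(n+d)}T_2(q)$. We have just shown that $T_4(q)=1-q^{2n+d}$, so $T_2(q)=(1-q^{2n+d})q^{n(n+d-2)}$.

\smallskip
\noindent\underline{If $c=3$}: Taking $x=0$, $N=2n$, $y=-zq^{-n}$ and $h=n+t$ in \eqref{eqn:chu} gives
\[
\sum_tz^tq^{\binom t2}\qbin{2n}{n-t}=(-z)_n(-q/z)_n.
\]
Let $\zeta=\exp(\pi\sqrt{-1}/3)$ and $z=\zeta^2$. Then $(-z)_n(-1/z)_n=b_n$ and $1+z^{-1}=\zeta^{-1}$, so
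\[
\sum_t\zeta^{2t+1}q^{\binom t2}\qbin{2n}{n-t}=\zeta\,\frac{1+z^{-1}q^n}{1+z^{-1}}\,b_n=(\zeta^2+q^n)\,b_n.
\]
Take imaginary parts of the coefficients and divide by $\sin(\pi/3)$.
\end{proof}

\begin{rem}\label{rem:pairs}
Pairing $t$ with $-t-d$ in $\beta=\Th(c)$ recovers the five Bailey pairs of \cite[Table 1]{KR}. In the notation used there, $\widetilde\alpha_t=\eps(2t+d)q^{ct(t+d)/6-t}$, and the sequence $\beta_n$ is $(q)_{d-1}$ times ours.
\end{rem}

\section{The characters}

The standard $A_2^{(2)}$-modules of level $\ell$ are indexed by the pairs $s_0,s_1\in\ZZ_{\geq0}$ with $s_0+2s_1=\ell$. With $P=\ell+3$ and $\rho=s_1+1$, the principal character is (see \cite{LepMil}, \cite{Sil})
\begin{equation}
\chi(\Omega(s_0,s_1))=\frac{(q^\rho,q^{P-\rho},q^P;q^P)_\infty\,(q^{P-2\rho},q^{P+2\rho};q^{2P})_\infty}{(q)_\infty}.
\end{equation}
The quintuple product identity \cite{Coo} says that the numerator is $\sum_rq^{Pr(3r+1)/2}(q^{-3r\rho}-q^{(3r+1)\rho})$. Writing $t=3r$ in the first term and $t=-3r-1$ in the second, we have
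\begin{equation}
\chi(\Omega(s_0,s_1))=\frac1{(q)_\infty}\sum_t\eps(2t+1)\,q^{Pt(t+1)/6-\rho t}.
\label{eqn:char}
\end{equation}

\begin{thm}(Kanade--Russell)\label{thm:main}
Take a seed from Table \ref{table:seeds}, a type allowed for its value of $d$, and $k\geq1$. Put $\ell=6k+c-3$ for type I and $\ell=6k+c-6$ for types II and III. For $0\leq i\leq\lfloor\ell/2\rfloor$, put
\[
s_1=i\quad\text{if }d=1,\qquad s_1=\lfloor\ell/2\rfloor-i\quad\text{if }d=2.
\]
Then the multisum $S$ of Section \ref{sec:sums} converges and equals $\chi(\Omega(\ell-2s_1,s_1))$.
\end{thm}
\begin{proof}
For each type, $c+6u+6v=\ell+3=P$. Lemmas \ref{lem:seeds} and \ref{lem:line} give
\[
(W\beta)_n=\sum_t\frac{\eps(2t+d)\,q^{Pt(t+d)/6-(u+1)t}}{(q)_{n-t}(q)_{n+t+d-1}}.
\]
Since $P>0$, only a finite set of $t$, independent of $n$, contributes below a given power of $q$. So we may let $n\to\infty$ term by term, and Lemma \ref{lem:limit} gives
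\begin{equation}
S=\frac1{(q)_\infty}\sum_t\eps(2t+d)\,q^{Pt(t+d)/6-(u+1)t}.
\label{eqn:final}
\end{equation}
If $d=1$, then $u=i$, and this is \eqref{eqn:char} with $\rho=i+1$.

If $d=2$, replace $t$ by $-t$. As $\eps(2-2t)=\eps(2t+1)$, equation \eqref{eqn:final} becomes \eqref{eqn:char} with $\rho=P/2-u-1$. In type I, $\ell$ is odd and $u=i$. In type II, $\ell$ is even and $u=i-\frac12$. Either way, $\rho=\lfloor\ell/2\rfloor-i+1$.
\end{proof}

Table \ref{table:levels} lists the ten cases of the theorem, which are the ten rows of \cite[Table 2]{KR}. Seeds 1, 3 and 5 reach every module of every level $\ell\geq2$ exactly once, while at level $1$ the principal character is $1$. In view of Remark \ref{rem:pairs}, these are the six families predicted by McLaughlin and Sills.

\begin{table}[ht]
\caption{Seeds and levels}\label{table:levels}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Seed & 1 & 2 & 3 & 4 & 5\\
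\hline\hline
Type I & $6k+1$ & $6k+1$ & $6k-1$ & $6k-1$ & $6k$\\
Type II & -- & $6k-2$ & -- & $6k-4$ & --\\
Type III & $6k-2$ & -- & $6k-4$ & -- & $6k-3$\\
\hline
\end{tabular}
\end{table}

\begin{rem}
For $d=1$, our $S$ is exactly the sum-side $(q)_\infty\beta^{\mathrm{final}}_\infty$ of \cite{KR}. For $d=2$, that sum-side is $(1-q)S$, except in type II with $i=0$, where it is $(1-q^2)S$. The same factors multiply the products in \cite{KR}. The formula displayed in \cite[\S3.3]{KR} for $1<i\leq k$ has an extra denominator $(-a)_{j_1}$, which the moves prescribed there do not produce. We have treated it as a misprint.
\end{rem}

\section{Examples}
We illustrate each type once, with $k=1$.

\subsection{Level 2}
Take seed 4, type II and $i=0$. Here $(u,v)=(-\frac12,1)$ and $W\beta=\Theta(5,\frac12)$, so
\begin{equation}
\frac1{(-q)_\infty}\sum_{j\geq0}\frac{(-q)_j\,q^{3j(j+1)/2}}{(q)_{2j+1}}
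=\frac{(q^2,q^3,q^5;q^5)_\infty(q,q^9;q^{10})_\infty}{(q)_\infty}.
\end{equation}

\subsection{Level 3}
Take seed 5, type III and $i=1$. Here $(u,v)=(1,-\frac12)$ and $W\beta=\Theta(6,2)$, so
\begin{multline}
\sum_{j_1\geq j_2\geq j_3\geq0}(-1)^{j_1+j_2}
\frac{q^{-j_1+\binom{j_1-j_2}2+\binom{j_3+1}2}(-q)_{j_3}}{(q)_{j_1-j_2}(q)_{j_2-j_3}(-q)_{j_2}}\,
\frac{(-1;q^3)_{j_3}}{(q)_{2j_3}(-1;q)_{j_3}}\\
=\frac{(q^2,q^4,q^6;q^6)_\infty(q^2,q^{10};q^{12})_\infty}{(q)_\infty}.
\end{multline}
The term with $j_1=j_2$ and $j_3=0$ begins with $q^{-j_1}$. This shows why the order of summation was fixed in Section \ref{sec:sums}.

\subsection{Level 7}
Take seed 1, type I and the out-of-bounds value $i=2$. Then \eqref{eqn:line} reads
\[
F_0^2F_1^{-1}\beta=F_0^2F_1^{-1}\Th(4)=F_0^2\,\Th(-2)=F_0^2\,\Theta(-2,1)=\Theta(10,3),
\]
and we obtain
\begin{equation}
\sum_{j_1\geq j_2\geq j_3\geq0}(-1)^{j_2+j_3}
\frac{q^{j_1^2-j_2+\binom{j_2-j_3}2}}{(q)_{j_1-j_2}(q)_{j_2-j_3}(q)_{2j_3}}
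=\frac{(q^3,q^7,q^{10};q^{10})_\infty(q^4,q^{16};q^{20})_\infty}{(q)_\infty}.
\end{equation}

\begin{thebibliography}{99}

\bibitem{AAB} A.~K. Agarwal, G.~E. Andrews and D.~M. Bressoud, The Bailey lattice, \emph{J. Indian Math. Soc.} \textbf{51} (1987), 57--73.

\bibitem{And} G.~E. Andrews, Multiple series Rogers--Ramanujan type identities, \emph{Pacific J. Math.} \textbf{114} (1984), 267--283.

\bibitem{ASW} G.~E. Andrews, A. Schilling and S.~O. Warnaar, An $A_2$ Bailey lemma and Rogers--Ramanujan-type identities, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 677--702.

\bibitem{BIS} D. Bressoud, M.~E.~H. Ismail and D. Stanton, Change of base in Bailey pairs, \emph{Ramanujan J.} \textbf{4} (2000), 435--453.

\bibitem{Coo} S. Cooper, The quintuple product identity, \emph{Int. J. Number Theory} \textbf{2} (2006), 115--161.

\bibitem{DJK} J. Dousse, F. Jouhet and I. Konan, Bilateral Bailey lattices and Andrews--Gordon type identities, \emph{SIGMA} \textbf{21} (2025), 032.

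\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, second edition, Cambridge University Press, 2004.

\bibitem{Kac} V.~G. Kac, \emph{Infinite-Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.

\bibitem{KL} S. Kanade and J. Lovejoy, Bailey pairs and an identity of Chern--Li--Stanton--Xue--Yee, \emph{SIGMA} \textbf{21} (2025), 021.

\bibitem{KR} S. Kanade and M.~C. Russell, On $q$-series for principal characters of standard $A_2^{(2)}$-modules, \textsf{arXiv:2010.01008}.

\bibitem{LepMil} J. Lepowsky and S. Milne, Lie algebraic approaches to classical partition identities, \emph{Adv. Math.} \textbf{29} (1978), 15--59.

\bibitem{Lov} J. Lovejoy, A Bailey lattice, \emph{Proc. Amer. Math. Soc.} \textbf{132} (2004), 1507--1516.

\bibitem{McLSil} J. McLaughlin and A.~V. Sills, Ramanujan--Slater type identities related to the moduli $18$ and $24$, \emph{J. Math. Anal. Appl.} \textbf{344} (2008), 765--777.

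\bibitem{Pau} P. Paule, On identities of the Rogers--Ramanujan type, \emph{J. Math. Anal. Appl.} \textbf{107} (1985), 255--284.

\bibitem{Sch} I. Schur, Ein Beitrag zur additiven Zahlentheorie und zur Theorie der Kettenbr\"uche, \emph{S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1917), 302--321.

\bibitem{Sil} A.~V. Sills, A classical $q$-hypergeometric approach to the $A_2^{(2)}$ standard modules, in \emph{Analytic Number Theory, Modular Forms and $q$-Hypergeometric Series}, Springer, 2017, 713--731.

\bibitem{Sla} L.~J. Slater, A new proof of Rogers's transformations of infinite series, \emph{Proc. London Math. Soc.} (2) \textbf{53} (1951), 460--475.

\end{thebibliography}

\end{document}
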